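\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
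\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\der}{\mathrm{der}}

\begin{document}

\title[A translation principle]{A translation principle for $p$-adic orbital integrals and wave-front sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ vary in a Cartan subalgebra of a $p$-adic reductive Lie algebra, with $p$ large. We show that the valuations of the roots at $\gamma$ and finitely many quadratic residue symbols determine the wave-front set of $\gamma$. They also determine the orbital integral of every Moy--Prasad coset of smaller depth, up to a uniform factor $1+O(q^{-1/2})$. This holds for all classical groups, and for the remaining simple groups unless a root valuation has denominator $6$, $10$ or $12$. For arbitrary groups it holds with Artin symbols in place of residue symbols, and in $E_8$ non-abelian symbols are needed. The proof studies how the connected components of the intersection of an orbit with a graded Slodowy slice move with the orbit.
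\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field $F$, with Lie algebra $\fg$. The residue field $k$ has $q$ elements and characteristic $p$. We always assume that $p$ exceeds a constant depending only on the absolute rank of $G$; see Appendix \ref{app:p}.

For a real group, the wave-front set of a discrete series representation depends only on the Weyl chamber of its parameter. This is an instance of the translation principle. Over $F$ there are reasons to doubt any such statement. Bernstein and Kazhdan \cite[Appendix]{KL88} and Hales \cite{Ha94} found that orbital integrals count points on curves that vary with the orbit. Tsai's first counterexample to the conjecture that geometric wave-front sets are singletons \cite{Tsa22} depends on a surface having no rational point.

We recall the objects involved, in the notation of \cite{Tsa23}. A {\bf Moy--Prasad coset of depth $s$} is a set $C=c+\fg(F)_{x>s}$ with $c\in\fg(F)_{x\ge s}$. Write $I_\gamma(C)$ for the orbital integral of its characteristic function at $\gamma\in\fg(F)$. When $s<\dep(\gamma)$, the homogeneity theorem \cite[Thm.~2.1.5]{De02a} gives
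\begin{equation}\label{eq:germ}
I_\gamma(C)=\sum_{\cO}c_{\cO}(\gamma)I_{\cO}(C),
\end{equation}
where $\cO$ runs over the nilpotent $G(F)$-orbits. The {\bf wave-front set} $\WF(\gamma)$ consists of the orbits that are maximal, for the $p$-adic closure order, among those with $c_{\cO}(\gamma)\ne0$. Wave-front sets of regular supercuspidal representations are of this form.

Building on Waldspurger \cite{Wa06}, Tsai \cite{Tsa23} gave an algorithm for $\WF(\gamma)$. It requires one to know which rational orbits in a cyclically graded Lie algebra over $k$ meet a given Slodowy slice. This is his {\it geometric problem} \cite[Problem 5.8, Remark 5.23]{Tsa23}. We show that for large $p$ its answer depends on the orbit in a very limited way, and we deduce a $p$-adic translation principle.

Fix a maximal $F$-torus $T\subset G$ with Lie algebra $\ft$ and absolute root system $\Phi$. We regard roots as linear forms on $\ft$. Consider two elements with Jordan decompositions
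\[
\gamma=\gamma_s+\gamma_n,\qquad\gamma'=\gamma_s'+\gamma_n,\qquad\gamma_s,\gamma_s'\in(\ft\cap\fg^{\der})(F).
\]
We say that they are in the same {\bf stratum} if $\val\alpha(\gamma_s)=\val\alpha(\gamma_s')$ for all $\alpha\in\Phi$; compare \cite{GKM09}. They then have the same centralizer, and we use the same measures for $I_\gamma$ and $I_{\gamma'}$. If $\alpha(\gamma_s)\neq0$, the residue of $\alpha(\gamma_s')/\alpha(\gamma_s)$ lies in a finite extension $k_\alpha/k$ attached to the stratum in \S\ref{sec:strata}. We say that $\gamma$ and $\gamma'$ are in the same {\bf chamber} if each of these residues is a square in $k_\alpha$. A stratum has at most $2^{|\Phi|/2}$ chambers.

For $a,b\ge0$, write $a\sim b$ if each is at most $1+Aq^{-1/2}$ times the other, where $A$ depends only on the absolute rank of $G$. In particular $a=0$ iff $b=0$.

\begin{theorem}\label{thm:main}
Suppose $G^{\der}$ is absolutely almost simple. If $G$ is exceptional or trialitarian, suppose that no $\val\alpha(\gamma_s)$ has denominator $6$, $10$ or $12$. If $\gamma$ and $\gamma'$ are in the same chamber, then
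\begin{enumerate}
\item $I_\gamma(C)\sim I_{\gamma'}(C)$ for every Moy--Prasad coset $C$ of depth less than $\dep(\gamma)$;
\item $\WF(\gamma)=\WF(\gamma')$, and $c_{\cO}(\gamma)\sim c_{\cO}(\gamma')$ for every $\cO$ in this set.
\end{enumerate}
\end{theorem}

The error in (1) is relative, and it is uniform in the root valuations and in $C$. When $\dep(\gamma)\ge0$ one may take for $C$ any parahoric subalgebra. So in classical groups the curves of Bernstein, Kazhdan and Hales never affect the leading term of these integrals. Once $p$ is large, they do not affect wave-front sets at all.

There is a version with no hypothesis on $G$ or $\gamma$. The leading terms of $\gamma_s$ are $k$-points of complements of hyperplane arrangements. Their {\bf Artin symbols} (Definition \ref{def:chamber}) are their Frobenius classes in \'etale covers of bounded degree.

\begin{theorem}\label{thm:artin}
There is an integer $N$, depending only on the absolute rank of $G$, with the following property. If $\gamma$ and $\gamma'$ lie in the same stratum and have the same Artin symbols of level $N$, then conclusions (1) and (2) of Theorem \ref{thm:main} hold.
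\end{theorem}

\begin{theorem}\label{thm:E8}
Let $G$ be split of type $E_8$. There are a stratum of regular elliptic elements, with all root valuations $\frac16$, and a Moy--Prasad coset $C$ of depth less than $\frac16$, with the following property. Up to a positive constant, $I_\gamma(C)$ is the number of $k$-points over the leading term of $\gamma$ in a cover of degree $5$ with geometric monodromy group $S_5$. Every chamber of this stratum contains elements with $I_\gamma(C)=0$ and elements with $I_\gamma(C)>0$.
\end{theorem}

The varieties in the geometric problem are smooth. For large $q$, they therefore have a rational point iff Frobenius fixes one of their connected components. Our main geometric result, Theorem \ref{thm:mono}, describes these components as the semisimple part of the orbit varies. They form a finite covering space, the monodromy around each hyperplane has order at most $2$, and outside the exceptions above these involutions commute.

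Some cases were known. Kottwitz \cite{Ko99} expressed through transfer factors which rational orbits meet a Kostant slice, and DeBacker and Reeder \cite{DR10} decided the genericity of unramified toral supercuspidal representations. For trivial gradings, the largest slices met by an orbit were found by Ciubotaru and Okada \cite{CO23} and Tsai \cite[Thm.~B.4]{Tsa23}. For tame elements of $\mathfrak{gl}_n$, Kivinen and Tsai \cite{KT22} give exact formulas for the germs in terms of discrete invariants.

We borrow two ideas from the theory of character sheaves. One is nilpotent singular support, as in \cite{Mi04}. The other is the reduction of monodromy to rank one, as in \cite{GVX20,VX20,Xu26}, where the monodromy is described by Hecke algebras; see also \cite{OY16}. We have not found the action on connected components, for arbitrary gradings and orbits, in the literature.

Our results have three limitations. The bound on $p$ is not explicit. We give no closed formula for the common value of $\WF$ on a chamber. Finally, Theorem \ref{thm:E8} shows that a hypothesis on denominators is needed in Theorem \ref{thm:main}(1), but we do not know whether it is needed for the equality of wave-front sets.

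In \S\ref{sec:strata} we define chambers and Artin symbols. In \S\ref{sec:slices} we write orbital integrals as positive combinations of volumes of Slodowy slices, and in \S\ref{sec:geom} we treat the geometric problem. Theorems \ref{thm:main} and \ref{thm:artin} are proved in \S\ref{sec:levi}, and Theorem \ref{thm:E8} in \S\ref{sec:ex}. Consequences for representations are in \S\ref{sec:rep}. Appendix \ref{app:mono} contains the monodromy theorem over $\C$, and Appendix \ref{app:p} transfers it to characteristic $p$.

\section{Strata and chambers}\label{sec:strata}

We write $gx$ for $\Ad(g)x$ throughout. Let $r_1<\dots<r_d$ be the finite values of $\val\alpha(\gamma_s)$, and let $\Phi_i$ be the set of roots with valuation $r_i$. We may assume $d\ge1$. Let $H_i\supset T$ be the connected reductive subgroup with root system $\Phi\smallsetminus(\Phi_1\cup\dots\cup\Phi_i)$, so that
\[
G=H_0\supset H_1\supset\dots\supset H_d=Z_G(\gamma_s).
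\]
A root in the $\Q$-span of the roots of $H_i$ is a combination of them with denominators prime to $p$, so it is a root of $H_i$. Thus each $H_i$ is a twisted Levi subgroup. There is a unique decomposition
\[
\gamma_s=\gamma_1+\dots+\gamma_d,\qquad\gamma_i\in(Z(\fh_i)\cap\fh_{i-1}^{\der})(F).
\]
Put $\gamma_{>i}=\gamma_{i+1}+\dots+\gamma_d+\gamma_n$.

\begin{lemma}\label{lem:good}
The element $\gamma_i$ is good of depth $r_i$ in $\fh_{i-1}$, with centralizer $H_i$. For $\alpha\in\Phi_i$ the residue of $\alpha(\gamma_i)/\alpha(\gamma_s)$ is $1$. For $i<d$ we have $\gamma_{>i}\in\fh_i(F)_{\ge r_{i+1}}$.
\end{lemma}

\begin{proof}
For $i<d$, the sum $\gamma_{i+1}+\dots+\gamma_d$ is the component of $\gamma_s$ in $\ft\cap\fh_i^{\der}$. It is recovered from the values of the roots of $H_i$ at $\gamma_s$ by a matrix with denominators prime to $p$. Hence it lies in $\ft(F)_{\ge r_{i+1}}$. A root in $\Phi_i$ vanishes on $\gamma_j$ for $j<i$, so the first two assertions follow. For the last, the semisimple part of $\gamma_{>i}$ is in the closure of its $H_i(F)$-orbit, and $\fh_i(F)_{\ge r_{i+1}}$ is open and invariant.
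\end{proof}

By an {\bf arrangement} we mean a $k$-vector space $\fz$ with a finite Galois-stable set of linear hyperplanes in $\fz\otimes\bar k$, called walls. The complement of the walls is a $k$-variety $\fz^\circ$. Let $\Delta_N\subset\pi_1(\fz^\circ_{\bar k})$ be the intersection of the kernels of all continuous homomorphisms to $S_N$. It is normal in $\pi_1(\fz^\circ)$.

\begin{definition}\label{def:chamber}
Two points $v,v'\in\fz^\circ(k)$ are in the same {\bf chamber} if, for every wall $\omega=\ker\ell_\omega$, the ratio $\ell_\omega(v')/\ell_\omega(v)$ is a square in the field of definition of $\omega$. The {\bf Artin symbol of level $N$} of $v$ is the conjugacy class of its Frobenius element in $\pi_1(\fz^\circ)/\Delta_N$.
\end{definition}

If $p>N$, the number of Artin symbols is bounded in terms of $N$ and the number $b$ of walls. Indeed, a connected \'etale cover of $\fz^\circ_{\bar k}$ stays connected over a general line, by Bertini's theorem. So every finite prime-to-$p$ quotient of $\pi_1(\fz^\circ_{\bar k})$ is generated by $b$ elements, and there are at most $(N!)^b$ homomorphisms to $S_N$.

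Now put $\fz_i=Z(\fh_i)(F)_{=r_i}$. For $\alpha\in\Phi_i$, the residue of $\alpha(X)/\alpha(\gamma_s)$ defines a linear form on $\fz_i\otimes\bar k$. Its kernel depends only on the stratum, and $k_\alpha$ is by definition the field of definition of this kernel. These kernels make $\fz_i$ an arrangement.

The images $v_i\in\fz_i^\circ(k)$ of the $\gamma_i$ are the {\bf leading terms} of $\gamma$, and the Artin symbols of $\gamma$ are those of the $v_i$. By Lemma \ref{lem:good}, $\gamma$ and $\gamma'$ are in the same chamber iff $v_i$ and $v_i'$ are in the same chamber for every $i$.

\section{Reduction to Slodowy slices}\label{sec:slices}

Let $r\in\Z_{(p)}$ have denominator $m$, and let $y\in\cB(G,F)$ have coordinates in $\Z_{(p)}$. By \cite[Thm.~4.1]{RY14}, in the form given in \cite[\S5.1]{Tsa23},
\[
\fg_y^\heartsuit=\bigoplus_{b\in\Z/m}\fg(F)_{y=br}
\]
is the Lie algebra of a connected reductive $k$-group with an action of $\mu_m$. We give $\fg(F)_{y=br}$ degree $b$. The identity component of the fixed subgroup is the reductive quotient $\sG_y$.

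A {\bf triple} in a graded Lie algebra is an $\mathfrak{sl}_2$-triple $\tau=(c,h,d)$ of degrees $1,0,-1$, possibly zero. Let $\lambda$ be its cocharacter, and write ${}^\lambda_jV$ for the weight spaces of a representation $V$. The {\bf slice} $S_\tau$ is the sum of $c$ and the degree one part of $\ker\ad(d)$. Let $U\subset\sG_y$ be the unipotent subgroup with Lie algebra ${}^\lambda_{<0}\fg(F)_{y=0}$. The action map
\begin{equation}\label{eq:U}
U\times S_\tau\longrightarrow c+{}^\lambda_{<2}\fg(F)_{y=r}
\end{equation}
is an isomorphism. This follows from the ungraded statement \cite[Lemma B.7]{Tsa23} by taking fixed points of $\mu_m$. Let $\tilde S_\tau\subset\fg(F)_{y\ge r}$ be the preimage of $S_\tau(k)$.

The next proposition is Waldspurger's algorithm \cite[\S7]{Wa06}, arranged so that all coefficients are positive.

\begin{proposition}\label{prop:walk}
Let $r\in\Z_{(p)}$ and let $C$ be a Moy--Prasad coset of depth less than $r$. There are finitely many points $y_j$, triples $\tau_j$ in $\fg^\heartsuit_{y_j}$ and numbers $b_j>0$ such that
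\[
\mu(C)=\sum_jb_j\,\mu(\tilde S_{\tau_j})
\]
for every $G(F)$-invariant measure $\mu$ concentrated on $\fg(F)_{\ge r}$.
\end{proposition}

\begin{proof}
Write $C=c+\fg(F)_{x>s}$, with $s<r$ and with the coordinates of $(x,s)$ in $\Z_{(p)}$. A non-nilpotent coset of depth less than $r$ does not meet $\fg(F)_{\ge r}$ \cite[Lemma 4.5]{Tsa23}, and then we take the empty sum. Otherwise let $\cO(C)$ be the minimal nilpotent orbit meeting $C$. We use descending induction on its dimension.

Complete $c$ to a triple. Lift the triple and its cocharacter $\lambda$ to $F$, as in \cite[\S5.1]{Tsa23}, and keep the same names for the lifts. For $s\le t\le r$ put
\[
x_t=x+\tfrac12(t-s)\lambda,\qquad C_t=c+\fg(F)_{x_t>t}.
\]
Then $\cO(C_t)=\cO(C)$ by \cite[Lemma 5.4]{Tsa23}. There are $s=t_0<\dots<t_l=r$ in $\Z_{(p)}$ such that $C_t$ is constant on each open interval between them. Let $t$ be one of these numbers and let $\epsilon>0$ be small. By the definition of the Moy--Prasad filtration, $C_{t+\epsilon}$ and $C_{t-\epsilon}$ are the preimages in $\fg(F)_{x_t\ge t}$ of
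\[
c+{}^\lambda_{>2}\fg(F)_{x_t=t}\qquad\text{and}\qquad c+{}^\lambda_{<2}\fg(F)_{x_t=t}.
\]

Every element of the first set is $\sG_{x_t}(k)$-conjugate to $c$ \cite[proof of Lemma 5.6]{Tsa23}. So $\mu(C_t)$ is a fixed positive multiple of $\mu(C_{t+\epsilon})$.

A nilpotent element of the second set is either conjugate to $c$, or defines a coset $C'$ with $\cO(C')>\cO(C)$ \cite[Lemma 5.5]{Tsa23}. So for $t<r$, the number $\mu(C_{t-\epsilon})$ is a fixed positive multiple of $\mu(C_t)$ plus a sum of terms $\mu(C')$ covered by induction. Finally, $\mu(C_{r-\epsilon})=|U(k)|\,\mu(\tilde S_\tau)$ by \eqref{eq:U}, where $\tau$ is the reduction of our triple at $(x_r,r)$.
\end{proof}

\section{The geometric problem for large $p$}\label{sec:geom}

A {\bf datum} over a field consists of the following:
\begin{itemize}
\item a connected reductive group $\sG$ with an action of $\mu_m$;
\item a triple $\tau$ in the graded Lie algebra $\Lie\sG$;
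\item a space $\fz$ of commuting semisimple elements of degree one, with a finite set of walls that includes the kernels of all non-zero weights of $\fz$ on $\Lie\sG$;
\item a nilpotent element $n$ of degree one that commutes with $\fz$.
\end{itemize}
Let $\sG_0$ be the identity component of the fixed subgroup. For $v\in\fz^\circ$ put
\[
X(v)=X_{\tau,n}(v)=\{g\in\sG_0\mid g(v+n)\in S_\tau\}.
\]
The action map from $\sG_0\times S_\tau$ to the degree one part is smooth. So the $X(v)$ are the fibers of a smooth morphism $\pi:\cX\to\fz^\circ$ of constant relative dimension $D$. The geometric problem asks whether $X(v)(k)$ is non-empty.

We will use two conditions on the grading, read over an algebraic closure.
\begin{itemize}
\item[(C)] Every simple factor of $\sG$ has type $A$, $B$, $C$ or $D$, and no element of $\mu_m$ acts on a factor of type $D_4$ as a triality.
\item[(E)] The semisimple rank of $\sG$ is at most $8$, and $m\notin\{6,10,12\}$.
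\end{itemize}
In the next theorem, the rank of $\sG$ and the integer $m$ are bounded in terms of the absolute rank of $G$.

\begin{theorem}\label{thm:finite}
There is an integer $N$, depending only on these bounds, with the following property. Consider a datum over $k$ and points $v,v'\in\fz^\circ(k)$. Suppose that
\begin{enumerate}
\item $v$ and $v'$ have the same Artin symbol of level $N$, or
\item $v$ and $v'$ are in the same chamber, and (C) or (E) holds.
\end{enumerate}
Then $|X(v)(k)|\sim|X(v')(k)|$. In particular, the $\sG_0(k)$-orbit of $v+n$ meets $S_\tau$ iff that of $v'+n$ does.
\end{theorem}

\begin{proof}
Let $\beta(v)$ be the number of connected components of $X(v)_{\bar k}$ fixed by Frobenius. If $\beta(v)=0$, then $X(v)(k)$ is empty. In general the components are irreducible, and the Betti numbers are bounded by Lemma \ref{lem:spread}. The trace formula and Deligne's bounds give
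\[
|X(v)(k)|=\bigl(\beta(v)+O(q^{-1/2})\bigr)q^D.
\]
It therefore suffices to prove that $\beta(v)=\beta(v')$.

Let $N$ bound the number of components. By Lemma \ref{lem:spread}, the sheaf $R^{2D}\pi_!\Q_\ell(D)$ is lisse, and $\pi_1(\fz^\circ_{\bar k})$ acts on it by permuting components. So $\Delta_N$ acts trivially. The trace of Frobenius at $v$ is $\beta(v)$, which settles case (1).

In case (2), normalize the equations of the walls by $\ell_\omega(v)=1$ and put
\begin{equation}\label{eq:kummer}
K_v=\{(w,(a_\omega)_\omega)\mid w\in\fz^\circ,\ a_\omega^2=\ell_\omega(w)\}.
\end{equation}
This is a geometrically connected $k$-variety, with the Galois group permuting the indices $\omega$. It has $k$-points over both $v$ and $v'$. By Lemma \ref{lem:spread}, the geometric components of $\cX\times_{\fz^\circ}K_v$ correspond bijectively to those of each fiber. At a $k$-point this bijection commutes with Frobenius. Hence $\beta(v)=\beta(v')$.
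\end{proof}

\section{Descent to twisted Levi subgroups}\label{sec:levi}

We use the following result of Kim and Murnaghan \cite[Lemma 2.3.3]{KM03}, as stated in \cite[\S3]{Tsa23}. Let $\delta$ be good of depth $r$ with centralizer $H$, and let $\delta'\in\fh(F)_{>r}$. Then
\begin{equation}\label{eq:KM}
\delta+\delta'\in\fg(F)_{y\ge r}\ \Longrightarrow\ y\in\cB(H,F)\ \Longleftrightarrow\ \delta\in\fg(F)_{y\ge r}.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:artin}]
We show by descending induction on $i$ that
\[
I^{H_i}_{\gamma_{>i}}(C)\sim I^{H_i}_{\gamma'_{>i}}(C)
\]
for all Moy--Prasad cosets $C\subset\fh_i(F)$ of depth less than $r_{i+1}$, where $r_{d+1}=\infty$. For $i=d$ both elements equal $\gamma_n$. The case $i=0$ is conclusion (1). The constant in $\sim$ grows at each step, but $d$ is at most the rank.

To pass from $i$ to $i-1$, write $G,H,r,\gamma$ for $H_{i-1},H_i,r_i,\gamma_{>i-1}$. By Lemma \ref{lem:good} and Proposition \ref{prop:walk}, it is enough to compare $I_\gamma(\tilde S_\tau)$ and $I_{\gamma'}(\tilde S_\tau)$ for a triple $\tau$ in $\fg_y^\heartsuit$. Let $Z\subset H$ be the common centralizer of $\gamma$ and $\gamma'$, and give each parahoric subgroup volume $1$. Averaging over $G(F)_{y\ge0}$ gives
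\[
I_\gamma(\tilde S_\tau)=\int_{G(F)/H(F)}J_\gamma(g^{-1}y,g^{-1}\tau)\,dg,
\]
where
\[
J_\gamma(y,\tau)=\int_{H(F)/Z(F)}\operatorname{vol}\{\kappa\in G(F)_{y\ge0}\mid\kappa h\gamma\in\tilde S_\tau\}\,dh .
\]
We compare the integrands $J_\gamma$ and $J_{\gamma'}$. We have $h\gamma=\gamma_i+h\gamma_{>i}$, so by \eqref{eq:KM} both vanish unless $y\in\cB(H,F)$. For such $y$, sorting by the image $n$ of $h\gamma_{>i}$ in $\fh(F)_{y=r}$ gives
\begin{equation}\label{eq:descent}
J_\gamma(y,\tau)=\frac1{|\sG_y(k)|}\sum_{n\in\fh(F)_{y=r}}I^H_{\gamma_{>i}}\bigl(n+\fh(F)_{y>r}\bigr)\,|X_{\tau,n}(v_i)(k)|.
\end{equation}
Only nilpotent $n$ contribute. The induction hypothesis applies to the first factor of each term.

For the second factor, note that $\fz_i\subset\fg(F)_{y=r}$ consists of commuting semisimple elements of $\fg_y^\heartsuit$ that commute with $n$. Its non-zero weights are multiples of the linear forms attached to $\Phi_i$ in \S\ref{sec:strata}. So we have a datum, and Theorem \ref{thm:finite}(1) applies under the hypothesis of Theorem \ref{thm:artin}.

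Under the hypothesis of Theorem \ref{thm:main} we use Theorem \ref{thm:finite}(2). If the original group is exceptional or trialitarian, (E) holds. Otherwise, over $\bar k$, our graded Lie algebra is the fixed subalgebra of a non-triality automorphism in a Levi subalgebra of a classical Lie algebra \cite[\S5.1]{Tsa23}. Its simple factors are classical. A factor of type $D_4$ acts on the standard representation through just one of its three $8$-dimensional representations, together with trivial ones. The grading automorphism preserves the standard representation up to duality, so (C) holds.

All terms in \eqref{eq:descent} are non-negative. Hence $J_\gamma\sim J_{\gamma'}$, which completes the induction.

For (2), fix $s<\dep(\gamma)$. By \cite[Prop.~2.3]{Tsa23}, $\WF(\gamma)$ is the set of maximal orbits among the $\cO(C)$, where $C$ runs over the cosets of depth $s$ with $I_\gamma(C)>0$. So (1) gives $\WF(\gamma)=\WF(\gamma')$. Given $\cO$ in this set, choose $C$ of depth $s$ with $\cO(C)=\cO$, using \cite[Thm.~5.6.1]{De02b}. Then \eqref{eq:germ} reads $I_\gamma(C)=c_{\cO}(\gamma)I_{\cO}(C)$, and likewise for $\gamma'$. Since $I_{\cO}(C)>0$, we get $c_{\cO}(\gamma)\sim c_{\cO}(\gamma')$.
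\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
The residue symbols cannot be omitted. Let $G=SL_2$, let $\varpi$ be a uniformizer, and put $\gamma_a=a\left[\begin{smallmatrix}0&1\\ \varpi&0\end{smallmatrix}\right]$ for a unit $a$. These elements form a stratum with two chambers. The upper right entries of the conjugates of $\gamma_a$ are the non-zero numbers $a(x^2-\varpi y^2)$. So the orbit of $\gamma_a$ meets the Kostant slice through $\left[\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right]$ iff $a$ is a square.
\end{example}

The example in $E_8$ uses the degree one part of a subregular slice. Thorne \cite{Th13} used the same construction for $m=2$.

\begin{proof}[Proof of Theorem \ref{thm:E8}]
We first work over $\C$. Let $\tau=(c,h,d)$ be a subregular triple in $E_8$. It is even, so we obtain a $\Z/6$-grading by giving ${}^\lambda_{2j}\fg$ degree $j$. Let $\theta$ be the corresponding automorphism.

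By \cite[\S8.7]{Sl80}, the adjoint quotient map on the ungraded slice is $\Gm$-equivariantly isomorphic to the family of surfaces
\[
y^2+z^3+x^5+z(a_2x^3+a_8x^2+a_{14}x+a_{20})+a_{12}x^3+a_{18}x^2+a_{24}x+a_{30}=0.
\]
Here $x,z,y,a_j$ have weights $6,10,15,j$. The graded slice $S_\tau$ is the fixed locus of $\mu_6$. So it is the family of roots of the quintics
\[
x^5+a_{12}x^3+a_{18}x^2+a_{24}x+a_{30},
\]
which has monodromy group $S_5$. The surface is smooth iff the quintic is separable, and this is the locus of regular semisimple elements.

Let $\fz$ be the degree one part of the centralizer of a regular semisimple element of degree one. On that centralizer $\theta$ acts as a regular Weyl group element $w$ of order $6$. By \cite{Sp74}, $w$ has characteristic polynomial $(t^2-t+1)^4$. Moreover, $(a_{12},a_{18},a_{24},a_{30})$ is the quotient map of $\fz$ by the reflection group $G_{32}$, which is generated by elements of order $3$.

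Since $\det(1-w)=1$, the map $t\mapsto t^{-1}\theta(t)$ is bijective on the maximal torus. Also the fixed group of $\theta$ is connected. Hence, for $v\in\fz^\circ$, each element of $S_\tau$ conjugate to $v$ equals $gv$ for a unique $g\in\sG_0$. So $X_{\tau,0}(v)$ is the set of roots of the quintic attached to $v$. Its monodromy group over $\fz^\circ$ is a normal subgroup of $S_5$ whose quotient is a quotient of $G_{32}$. No non-trivial quotient of $S_5$ is generated by elements of order $3$, so this group is $S_5$. By the argument of Lemma \ref{lem:spread}, these statements remain true over $\bar k$.

Now let $x_0$ be a hyperspecial point in the apartment of a split maximal torus containing the image of $\lambda$. Put $y=x_0+\lambda/12$ and $r=\frac16$. Then $\fg_y^\heartsuit$ is the graded Lie algebra above. Lift a regular semisimple element of $\fg(F)_{y=r}$ to $\fg(F)_{y\ge r}$. The lift has all root valuations equal to $r$. Its centralizer $T$ is anisotropic, with $\cB(T,F)=\{y\}$, and $\ft(F)_{=r}$ is a space $\fz$ as above.

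Let $C$ be the preimage of $c+{}^\lambda_{<2}\fg(F)_{y=r}$. It is a Moy--Prasad coset of depth $r-\epsilon$. The stabilizer of $y$ is its parahoric subgroup. So \eqref{eq:U} and \eqref{eq:descent} show that, on the stratum of our lift, $I_\gamma(C)$ is a fixed positive multiple of $|X_{\tau,0}(v)(k)|$, where $v$ is the leading term of $\gamma$.

Finally, the chamber of $v$ is the image of $K_v(k)$, with $K_v$ as in \eqref{eq:kummer}. The cover $K_v\to\fz^\circ$ is geometrically abelian, so over $K_v$ the geometric monodromy group still contains $A_5$. By the Chebotarev density theorem, for large $q$ the Frobenius classes of points of $K_v(k)$ cover a coset of $A_5$. Each of the two cosets contains permutations with a fixed point and permutations without one.
\end{proof}

\section{Wave-front sets of representations}\label{sec:rep}

\begin{remark}
Suppose the characters of $\pi$ and $\pi'$ are, near the identity, non-zero multiples of the Fourier transforms of $I_\gamma$ and $I_{\gamma'}$. This is the case for the regular supercuspidal representations attached to elliptic elements in \cite[Remark 7.1]{Tsa23}. If $\gamma$ and $\gamma'$ satisfy the hypotheses of Theorem \ref{thm:main} or \ref{thm:artin}, then $\WF(\pi)=\WF(\pi')$ as sets of rational orbits. For a classical group, and for a given torus and root valuations, it therefore suffices to run Tsai's algorithm on one element from each of at most $2^{|\Phi|/2}$ chambers, however large $q$ is.
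\end{remark}

\appendix

\section{Restrictions on $p$}\label{app:p}

We assume the hypotheses of \cite[App.~A]{Tsa23}, and we enlarge the lower bound on $p$ finitely many times, always in terms of the absolute rank. The Galois group acts on $X^*(T)$ through a group of bounded order. So $T$ is tame and the denominators of the $r_i$ are bounded. The main restriction comes from the next lemma.

Say that a connected finite \'etale cover $K\to\fz^\circ$ {\bf splits} $\cX$ if each connected component of $\cX\times_{\fz^\circ}K$ has non-empty, geometrically connected fibers over all points of $K$.

\begin{lemma}\label{lem:spread}
Consider data with bounded rank and bounded $m$, over algebraically closed fields of sufficiently large characteristic. The compactly supported Betti numbers of the $X(v)$ are bounded, and $\cX$ is split by some finite \'etale cover. Under (C) or (E), it is split by adjoining square roots of the equations of the walls.
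\end{lemma}

\begin{proof}
Adding walls preserves the conclusions, so we may assume that the walls are the kernels of the weights.

Over $\C$, let $\fl$ be the centralizer of $\fz$. Then $\fz^\circ$ is contained in the corresponding open subset of the degree one part of $Z(\fl)$. The splitting statements follow from Theorem \ref{thm:mono} and the Riemann existence theorem. Here we use that the square roots define the maximal elementary abelian $2$-cover of $\fz^\circ$.

There are finitely many root data of bounded rank with an automorphism of order dividing $m$, up to isomorphism, by the Jordan--Zassenhaus theorem. So all our data come from geometric points of one scheme of finite type over $\Z$. Conditions (C) and (E) define constructible subsets, which we treat separately. The Betti numbers are bounded by constructibility.

Consider an integral subscheme whose generic point has characteristic zero. At the geometric generic point we have a splitting cover and a decomposition into components. These spread out, and they keep their properties over a dense open subset \cite[9.7.7]{EGA}. By Noetherian induction, the conclusions can fail in only finitely many characteristics.
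\end{proof}

\section{Graded Lie algebras and monodromy}\label{app:mono}

The notation of this appendix is independent of the rest of the paper, and the ground field is $\C$. Let $G$ be connected reductive, $\theta$ an automorphism with $\theta^m=1$, and $\zeta$ a primitive $m$-th root of unity. Let $\fg_i$ be the $\zeta^i$-eigenspace, $G_0=(G^\theta)^\circ$, and $\chi:\fg\to\fg/\!/G$ the adjoint quotient.

We use the following facts from Vinberg theory \cite{Vi76}. The space $\fg_1$ is stable under Jordan decomposition, and its nilpotent elements extend to triples. Each fiber of $\chi$ meets $\fg_1$ in finitely many $G_0$-orbits. Two elements of $\fg_1$ have the same image in $\fg_1/\!/G_0$ iff their semisimple parts are $G_0$-conjugate.

Fix a triple $\tau=(c,h,d)$ with cocharacter $\lambda$. The slice $S_\tau$ is transverse to all $G_0$-orbits, and the action $t*s=t^2\lambda(t)^{-1}s$ contracts it to $c$.

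Let $L$ be the centralizer of a semisimple element of $\fg_1$. Put $\fz=Z(\fl)\cap\fg_1$ and $\fz^\circ=\{v\in\fz\mid Z_G(v)=L\}$. The latter is the complement of finitely many walls. Fix a nilpotent $n\in\fl\cap\fg_1$, and define $X(v)$ and $\cX\to\fz^\circ$ as in \S\ref{sec:geom}. The group $Z=Z_{G_0}(v+n)$ does not depend on $v\in\fz^\circ$, and it acts on $\cX$ by right multiplication.

\begin{theorem}\label{thm:mono}\leavevmode
\begin{enumerate}
\item The sets $\pi_0(X(v))$ form a finite covering space $\Pi\to\fz^\circ$.
\item The monodromy $\sigma_\omega$ around any wall $\omega$ satisfies $\sigma_\omega^2=1$.
\item Under (C) or (E), the monodromy group $\Gamma$ of $\Pi$ is an elementary abelian $2$-group.
\end{enumerate}
\end{theorem}

\subsection{Local constancy}

\begin{proof}[Proof of Theorem \ref{thm:mono}(1)]
Let $a:G_0\times S_\tau\to\fg_1$ be the action map, and put $\mathcal K=Ra_!\Q$. The fiber of $a$ over $v+n$ is $X(v)$. Let $P\subset G_0$ be the parabolic subgroup with Lie algebra ${}^\lambda_{\le0}\fg_0$, and let $U$ be its unipotent radical. Consider
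\[
\fg_1\xleftarrow{\ f\ }G_0\times^P{}^\lambda_{\le2}\fg_1\xrightarrow{\ b\ }G_0\times^P\bigl({}^\lambda_{\le2}\fg_1/{}^\lambda_{<2}\fg_1\bigr).
\]
The map $f$ is proper and $b$ is smooth. As in \eqref{eq:U}, we have $G_0\times S_\tau=G_0\times^U(c+{}^\lambda_{<2}\fg_1)$. This is the base change along $b$ of the map $gU\mapsto[g,c]$ on $G_0/U$. Hence $\mathcal K=Rf_*b^*\mathcal K'$ for a constructible complex $\mathcal K'$.

Identify $\fg_1^*$ with $\fg_{-1}$ by an invariant form, and let $(x,\xi)$ be in the singular support of $\mathcal K$. By \cite[Props.~5.4.4, 5.4.5]{KS90}, $\xi$ annihilates a $G_0$-conjugate of ${}^\lambda_{<2}\fg_1$. So $\xi$ is conjugate into ${}^\lambda_{\le-2}\fg_{-1}$ and is nilpotent. Since $\mathcal K$ is $G_0$-equivariant, we also have $[x,\xi]=0$.

Let $\fl_1'$ be the set of $x\in\fl\cap\fg_1$ such that $\ad(x)$ is invertible on $\fg/\fl$. It is open in $\fl\cap\fg_1$ and contains $\fz^\circ+n$. For such $x$ we get $\xi\in\fl$, so the inclusion of $\fl_1'$ is non-characteristic. Being nilpotent, $\xi$ lies in $[\fl,\fl]$ and annihilates $\fz$. By \cite[Props.~5.4.13, 5.4.5]{KS90}, the cohomology sheaves of $\mathcal K|_{\fl_1'}$ are locally constant along the cosets of $\fz$.

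In particular $R^{2D}\pi_!\Q$ is a local system on $\fz^\circ$. Its stalk at $v$ has basis $\pi_0(X(v))$. A local section of the smooth map $\pi$ gives a section of this sheaf, whose value at each point is the component through which it passes. Choose one local section through each component of $X(v)$. Their values remain a basis at nearby points, which proves (1).
\end{proof}

Paths in $\cX$ now compute parallel transport in $\Pi$, and $\Gamma$ commutes with the action of $\pi_0(Z)$.

\subsection{Two lemmas on limits}

The first lemma says that no component escapes to infinity at a wall.

\begin{lemma}\label{lem:limit}
Let $y,u\in\fz$ with $y+tu\in\fz^\circ$ for $0<t\le1$, and put $x_t=y+tu+n$. Let $C_t\in\pi_0(X(y+tu))$ vary continuously. Then there are $g_t\in C_t$ and $s_0\in S_\tau$ such that $g_tx_t\to s_0$ as $t\to0$ and $\dim G_0s_0=\dim G_0x_t$.
\end{lemma}

\begin{proof}
Let $\nu$ be the cocharacter of a triple for $n$ in $\fl$. The formula $(g,v)\mapsto(\lambda(t)^{-1}g\nu(t),t^2v)$ defines an action of $\Gm$ on $\cX$, hence on $\Pi$. Let $\tilde\fz^\circ\to\fz^\circ$ be the connected Galois cover with group $\Gamma$, and let $\tilde\fz$ be the normalization of $\fz$ in it. The cover is a component of a fiber power of $\Pi$, so $\Gm$ acts on $\tilde\fz$. The ring of functions on $\tilde\fz$ is a non-negatively graded domain with $\C$ in degree zero. Thus $\tilde\fz$ contracts to a single point $o$.

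Lift the path $y+tu$ to a path $\tilde v_t$ in $\tilde\fz^\circ$. It has a limit $\tilde y\in\tilde\fz$. The $C_t$ are the fibers over $\tilde v_t$ of one connected component $\cC$ of $\cX\times_{\fz^\circ}\tilde\fz^\circ$. Let $\cY\subset S_\tau\times\tilde\fz$ be the closure of the image of $\cC$ under $(g,\tilde v)\mapsto(g(v+n),\tilde v)$. It is irreducible and $\Gm$-stable, so it contains $(c,o)$.

Put $\delta=\dim G_0x_t$ and $e=\delta-\operatorname{codim}S_\tau$. The general fiber of $\cY\to\tilde\fz$ has dimension $e$. Every fiber lies in one fiber of $\chi$, and its points have orbits of dimension at most $\delta$. By transversality and the finiteness of the number of orbits, every fiber has dimension at most $e$. So all non-empty fibers have pure dimension $e$, and their general points have orbits of dimension $\delta$.

Since $\tilde\fz$ is normal, $\cY\to\tilde\fz$ is open in the classical topology \cite[\S3.10]{Fi76}. Its image is $\Gm$-stable and contains $o$, so the map is surjective. Choose $s_0$ over $\tilde y$ with orbit of dimension $\delta$. By openness there are points $s_t$ over $\tilde v_t$ with $s_t\to s_0$. For small $t$ their orbits have dimension $\delta$.

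It remains to see that $(s_t,\tilde v_t)$ is in the image of $\cC$. Let $\mathcal N_L$ be the nilpotent cone of $\fl$, and let $P=LU_P$ be a parabolic subgroup of $G$. The map
\[
(G\times^L\mathcal N_L)\times\fz^\circ\to\{(s,v)\in\fg\times\fz^\circ\mid\chi(s)=\chi(v)\},\quad([g,n'],v)\mapsto(g(v+n'),v)
\]
is bijective. It is the restriction over $\fz^\circ$ of the proper map $G\times^P(\fz+\mathcal N_L+\fu_P)\to\fg\times\fz$, so it is a homeomorphism. It identifies the family of orbits $G_0(v+n)$ with $O\times\fz^\circ$, where $O=G_0[1,n]$. The boundary of $O$ consists of smaller orbits, so $(s_t,\tilde v_t)$ lies in $O\times\tilde\fz^\circ$. Finally, $\cX\times_{\fz^\circ}\tilde\fz^\circ$ is a principal $Z$-bundle over the part of $O\times\tilde\fz^\circ$ lying over $S_\tau$. The image of $\cC$ is therefore closed in that part, and it contains $(s_t,\tilde v_t)$.
\end{proof}

The second lemma involves no grading.

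\begin{lemma}\label{lem:even}
Let $x=u+n$ be a Jordan decomposition in the Lie algebra of a connected reductive group $G$. Let $\nu$ be the cocharacter of an $\mathfrak{sl}_2$-triple for $n$ in the Lie algebra of $L=Z_G(u)$. Let $(c,h,d)$ be an $\mathfrak{sl}_2$-triple with cocharacter $\lambda$ and $\dim Gc=\dim Gx$. If $gx\in S:=c+\ker\ad(d)$, then
\[
g^{-1}\lambda(-1)g\,\nu(-1)\in Z_G(x)^\circ,
\]
and $Gc$ is the orbit induced from $Ln$.
\end{lemma}

\begin{proof}
Put $R=Z_G(x)^\circ$, choose a parabolic subgroup $P=LU_P$, and let
\[
B=G\times^P\{(a,lR,w)\in\C\times L/R\times\fg\mid w\in au+ln+\fu_P\}.
\]
The map $B\to\C$ is smooth of relative dimension $\dim Gx$. For $a\ne0$ its fiber is $G/R$, through $g'R\mapsto[g',(a,R,au+n)]$. Let $B_S$ be the preimage of $S$ under the equivariant map $B\to\fg$. By transversality and the hypothesis on dimensions, $B_S\to\C$ is \'etale. The curve
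\[
b(t)=[\lambda(t)^{-1}g\nu(t),(t^2,R,t^2u+n)],\qquad t\in\C^\times,
\]
lies in $B_S$. Its image in $\C\times\fg$ is $(t^2,t*gx)$, which tends to $(0,c)$ as $t\to0$.

We claim that $b$ extends to $t=0$. The variety
\[
\bar B=G\times^P\{(a,w)\mid w\in au+\overline{Ln}+\fu_P\}
\]
is proper over $\C\times\fg$, and $B$ is finite over an open subset of it. The image of $b$ in $\bar B$ has a limit over $(0,c)$. In the fiber $a=0$, the complement of the open subset is $G$-stable and has dimension less than $\dim Gc$. So it does not contain the limit, and the claim follows. It also follows that $c\in G(n+\fu_P)$, and by dimension $Gc$ is the induced orbit.

Near $b(0)$ the map $B_S\to\C$ is injective, and $b(t)$ and $b(-t)$ have the same image. So $b(t)=b(-t)$ for small $t$. This says that $\nu(t)^{-1}g^{-1}\lambda(-1)g\,\nu(-1)\nu(t)\in R$. As $\nu(t)$ normalizes $R$, we are done.
\end{proof}

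\subsection{Monodromy around a wall}

Let $\omega$ be a wall and $y$ a general point of it. Put $M=Z_G(y)$. Then $\omega=\fz\cap Z(\fm)$, so $\fz\cap[\fm,\fm]$ is a line $\C u$.

Let $M_\omega$ be the product of the simple factors of $M$ that are not contained in $L$. Each $\theta$-orbit of such factors contributes a non-zero component of $u$, and this component lies in $\fz\cap[\fm,\fm]$. So the factors form a single $\theta$-orbit, say of length $j$. Put $m_\omega=m/j$. Projection to one factor identifies the parts of $\fm_\omega$ of degrees $0$ and $\pm1$ with those of the $\Z/m_\omega$-grading defined by $\theta^j$ and $\zeta^j$ on that factor.

Call $\omega$ {\bf mild} if one of the following holds.
\begin{itemize}
\item[(a)] For every triple $\tau'$ in $\fm_\omega$, with cocharacter $\lambda'$, we have
\[
\lambda'(-1)\in Z(M_\omega)\cdot\bigl(Z_{M_\omega}(\tau')^\theta\bigr)^\circ.
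\]
\item[(b)] $m_\omega\le2$.
\end{itemize}
Let $\mathcal A\subset\pi_0(Z)$ be the subgroup generated by the center of $\pi_0(Z)$ and the image of $Z\cap Z_L(n)^\circ$.

\begin{proposition}\label{prop:wall}
We have $\sigma_\omega^2=1$. If $\omega$ is mild, then $\sigma_\omega$ preserves every $\mathcal A$-orbit of components.
\end{proposition}

\begin{proof}
Rescale $u$ so that Lemma \ref{lem:limit} applies, and take $C_t,g_t,s_0$ as there. By continuity of invariants, $s_0=g_0(y+c_0)$ with $g_0\in G_0$ and $c_0\in\fm\cap\fg_1$ nilpotent. Complete $c_0$ to a triple $\tau_0$ in $\fm$, with slice $S_0\subset\fm\cap\fg_1$. The action map $G_0\times(y+S_0)\to\fg_1$ is a submersion at $(g_0,y+c_0)$. So for small $t$ we can write
\[
g_t=\kappa_tf_t,\qquad f_tx_t=y+s_t,
\]
where $\kappa_t,f_t\in G_0$, $s_t\in S_0$, $\kappa_t\to g_0$ and $s_t\to c_0$.

We claim that $f_t\in M$ for small $t$. Take a Cartan subalgebra of $\fl$. An element $f'\in M$ conjugates the semisimple part of $y+s_t$ to a point of it close to $y$. Then $f'f_t\in\dot wL$, where $w$ is a Weyl group element that carries $y+tu$ to a point close to $y$. For small $t$ such a $w$ fixes $y$. So $\dot w\in M$, which proves the claim.

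By transversality, there are a neighborhood $\Omega$ of $s_0$ in $\fg_1$ and a continuous map $\phi:\Omega\to G_0$ with $\phi(w)w\in S_\tau$ and $\phi=1$ on $\Omega\cap S_\tau$. A path $(g,v)$ in $G_0\times\fz^\circ$ with $g(v+n)\in\Omega$ thus gives the path $(\phi(g(v+n))g,v)$ in $\cX$. We may use such paths to compute monodromy.

Fix a small $t$ and drop it from $C_t,g_t,\kappa_t,f_t,s_t$. Write $s=s'+s''$, where $s'$ is the component in $\fm_\omega$. Let $\tau'=(c',h',d')$ be the component of $\tau_0$ in $\fm_\omega$, with cocharacter $\lambda'$. Let $n'$ be the component of $n$, and let $\nu'$ be the cocharacter of the component of a triple for $n$ in $\fl$. For $|a|=1$ put $g(a)=\kappa\lambda'(a)^{-1}f\nu'(a)$. Then
\[
g(a)(y+a^2tu+n)=\kappa\bigl(y+s''+a^2\lambda'(a)^{-1}s'\bigr).
\]
This lies in $\Omega$ for all $a$ if $t$ is small enough. As $a$ goes once around the circle, $y+a^2tu$ goes twice around $\omega$, and $g(a)$ returns to $g$. Hence $\sigma_\omega^2C=C$. The component $\sigma_\omega C$ is determined by
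\[
g(-1)=\kappa\lambda'(-1)f\nu'(-1).
\]

Suppose (a) holds. Write $\lambda'(-1)=\rho z_0$, with $z_0\in Z(M_\omega)$ and $\rho\in(Z_{M_\omega}(\tau')^\theta)^\circ$. Join $\rho$ to $1$ by a path in the latter group. The path fixes $y+c_0$ and does not depend on $t$. So for small $t$ it deforms $g(-1)$ to $gz_0\nu'(-1)$ without moving the image of $x_t$ out of $\Omega$. Thus $\sigma_\omega C=Cz_0\nu'(-1)$. The element $z_0\in G_0$ is central in $L$. The element $\nu'(-1)$ commutes with the centralizer in $Z$ of the triple for $n$, and this centralizer meets every component of $Z$. So $z_0\nu'(-1)$ is central in $\pi_0(Z)$.

Suppose (b) holds. Since $\dim G_0(y+c_0)=\dim G_0(y+s)$, the $(M^\theta)^\circ$-orbits of $c_0$ and $s$ have the same dimension. Each component of $s$ lies in the slice through the corresponding component of $c_0$, so its orbit is at least as large. Hence the $(M_\omega^\theta)^\circ$-orbits of $c'$ and $s'$ have the same dimension. For $m_\omega\le2$, the $M_\omega$-orbit of an element of degree one has $m$ times the dimension of its $(M_\omega^\theta)^\circ$-orbit \cite[Prop.~5]{KR71}. So Lemma \ref{lem:even} applies to $tu+n'$ in $\fm_\omega$. It gives
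\begin{equation}\label{eq:z}
z:=f^{-1}\lambda'(-1)f\,\nu'(-1)\in Z_{M_\omega}(tu+n')^\circ\subset Z_L(n)^\circ.
\end{equation}
Also $z\in G_0$ and $g(-1)=gz$. Therefore $\sigma_\omega C=Cz$, and the class of $z$ is in $\mathcal A$.
\end{proof}

This proves Theorem \ref{thm:mono}(2).

\subsection{Commutativity}

We will use the following consequence of Steinberg's connectedness theorem \cite[Thm.~8.2]{St68}. Let $K$ be a connected linear algebraic group with an automorphism $\theta$ such that $\theta^m=1$. The fixed group of $\theta$ in the topological universal cover of $K$ is connected. So the connecting homomorphism gives an embedding
\begin{equation}\label{eq:steinberg}
\pi_0(K^\theta)\hookrightarrow H^1(\Z/m,\pi_1(K)).
\end{equation}
In particular $\pi_0(K^\theta)$ is abelian and is killed by $m$.

\begin{lemma}\label{lem:allmild}
If every wall is mild, then $\Gamma$ is abelian.
\end{lemma}

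\begin{proof}
By \eqref{eq:steinberg} for $K=Z_L(n)^\circ$, the group $\mathcal A$ is abelian. The conjugates of the $\sigma_\omega$ generate $\Gamma$. So $\Gamma$ preserves each $\mathcal A$-orbit and commutes with $\mathcal A$. It therefore acts on each orbit by translations.
\end{proof}

\begin{lemma}\label{lem:mild}
Condition (a) holds in each of the following cases:
\begin{enumerate}
\item $m_\omega$ is odd, and the factors of $M_\omega$ have classical type or type $E_6$;
\item $m_\omega\in\{4,8\}$, and the factors of $M_\omega$ have classical type.
\end{enumerate}
\end{lemma}

\begin{proof}
We may work in the adjoint group of one simple factor. Write $\theta,\zeta,m,\lambda$ for $\theta^j,\zeta^j,m_\omega,\lambda'$, and $(c,h,d)$ for the triple. In classical types, decompose the standard representation as $V=\bigoplus_iV_i\otimes U_i$, where $V_i$ is the irreducible $\mathfrak{sl}_2$-module of dimension $i$. Then $\lambda(-1)$ acts on the $i$-th summand by $(-1)^{i-1}$.

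In types $B$, $C$ and $D$, one of $\pm\lambda(-1)$ lies in $K=\prod Sp(U_i)$, the product being over those $i$ for which $U_i$ is symplectic. In type $A$ the centralizer of the triple in $GL(V)$ is connected. In adjoint $E_6$ the centralizer is connected unless the triple is even \cite[\S8.4]{CM93}, and for an even triple $\lambda(-1)=1$. So in all these types $\lambda(-1)$ lies in the identity component of the centralizer in the adjoint group. It has order at most $2$, so \eqref{eq:steinberg} proves (1).

For (2), note that $\theta$ is not a triality. In types $B$, $C$ and $D$ we may take it to be induced by an isometry of $V$. It preserves the simply connected group $K$, and $K^\theta$ is connected. In inner type $A$, the fixed group of $\theta$ in $\prod GL(U_i)$ is the centralizer of a semisimple element, and so is connected.

In outer type $A$ we have $\theta(X)=-X^*$, where $\langle Xv,w\rangle=\langle v,X^*w\rangle$ for a non-degenerate bilinear form on $V$. Define its asymmetry $J$ by $\langle w,v\rangle=\langle v,Jw\rangle$. Then $\theta^2=\Ad(J)$, so $J^{m/2}$ is a scalar $\eta$. The asymmetry of any non-degenerate form has determinant $1$.

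The Casimir operator of the triple is self-adjoint, so the summands $V_i\otimes U_i$ are orthogonal. For $i$ odd, the form is non-degenerate on the weight $0$ space of $V_i\otimes U_i$. This gives $\eta^{\dim U_i}=1$. For $i$ even, the form $\langle cv,w\rangle$ is non-degenerate on the weight $-1$ space. Its asymmetry is $-\zeta J$, because $c^*=-\zeta c$. Since $4\mid m$, this gives $(-\eta)^{\dim U_i}=1$.

Hence $\dim U_i$ is even for all odd $i$, or for all even $i$. So one of $\pm\lambda(-1)$ lies in $\prod SL(U_i)$. This group is $\theta$-stable and simply connected, so its fixed group is connected.
\end{proof}

\begin{lemma}\label{lem:classical}
If $G$ is almost simple, (C) holds and $m\ge3$, then $\Gamma$ is abelian.
\end{lemma}

\begin{proof}
Let $V$ be a standard representation preserved by $\theta$ up to duality. Group the non-zero weights of $\fz$ on $V$ into classes of proportional weights. This decomposes $V$ compatibly with $\theta$ and with the invariant form, if there is one. The restriction of $v\in\fz$ to one summand, extended by zero, is again in $\fz$. In type $A$ its trace vanishes because $\zeta\ne\pm1$. Hence representatives $a_1,\dots,a_e$ of the classes are coordinates on $\fz$.

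We claim that $\sigma_\omega$ is central in $\Gamma$ when $\omega$ is not a coordinate hyperplane. In this case the factors of $\fm_\omega$ have the form $\mathfrak{sl}(W)$, where $W$ is an eigenspace of $y$ with non-zero eigenvalue. The automorphism $\theta^j$ acts on the center of $\mathfrak{gl}(W)$ by $\pm1$, and the component of $y$ there is a $\zeta^j$-eigenvector. So $m_\omega\le2$. The fixed group of $\theta$ in the simply connected cover of $M_\omega$ is $K=SL(W)$, $SO(W)$ or $Sp(W)$.

We have $\sigma_\omega C=Cz$ with $z$ as in \eqref{eq:z}, and we may use the same $t$ for all $C$. Let $x'$ be the component of $tu+n'$ in $\mathfrak{sl}(W)$. Then $z$ is the image of
\[
\tilde z=(f^{-1}\lambda'f)(-1)\,\nu'(-1)\in Z_K(x').
\]
The Slodowy slice of $f^{-1}\tau'$ in $\mathfrak{sl}(W)$ contains $x'$. By Lemma \ref{lem:even}, the nilpotent orbit of this triple is the induced orbit attached to $x'$. By Katsylo's theorem \cite[Thm.~0.3]{Ka82}, all triples with these two properties are conjugate under $Z_{SL(W)}(x')$; see \cite[Remark B.5]{Tsa23}. So the value at $\tilde z$ of any character of $Z_{SL(W)}(x')$ is independent of $C$.

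Among these characters are the determinants on the multiplicity spaces of the Jordan blocks of $x'$. Their common kernel in $Z_K(x')$ is connected, because its reductive quotient is a product of groups $SL$, $SO$ or $Sp$. Thus the class of $z$ in $\pi_0(Z)$ is independent of $C$. Since $\Gamma$ commutes with $\pi_0(Z)$, the claim follows.

For small $\epsilon$, the compact torus $\{|a_i|=\epsilon^i\}$ meets no wall. Its fundamental group maps isomorphically onto that of $(\C^\times)^e$. The kernel of
\[
\pi_1\bigl(\fz^\circ\cap(\C^\times)^e\bigr)\to\pi_1\bigl((\C^\times)^e\bigr)
\]
is generated by loops around the non-coordinate walls. So $\Gamma$ is generated by an abelian subgroup and a central subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}(3)]
By (2) it suffices to show that $\Gamma$ is abelian. Replace $G$ by the product of its connected center and the simply connected cover of its derived group. This replaces $\Pi$ by a covering space that surjects onto it. Now $\cX\to\fz^\circ$ is a product over the central torus, which has connected fibers, and the $\theta$-orbits of simple factors. So we may assume that $G$ is semisimple with a single orbit of simple factors.

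If $\dim\fz\le1$, then $\Gamma$ is cyclic. Suppose $\dim\fz\ge2$. The automorphism $\theta$ preserves the cocharacter lattice of $Z(L)^\circ$, so $\dim Z(\fl)\ge2\varphi(m)$, where $\varphi$ is Euler's function. Under (E) this forces $m\in\{1,2,3,4,5,8\}$.

Projecting to one simple factor, we may assume that $G$ is almost simple; this replaces $m$ by a divisor. If $m\le2$, every wall is mild and Lemma \ref{lem:allmild} applies. If $m\ge3$ and (C) holds, Lemma \ref{lem:classical} applies.

There remains the case where $G$ has rank at most $8$ and $m\in\{3,4,5,8\}$. Every wall $\omega$ is non-zero, so $\dim Z(\fm)\ge\varphi(m)\ge2$. The simple factors of $M$ are then classical, except when $G$ has type $E_8$ and $M$ has type $E_6$. In that case $\theta$ acts on $Z(\fm)$ through an automorphism of the lattice $A_2$, so $m=3$. By (b) and Lemma \ref{lem:mild}, every wall is mild. Lemma \ref{lem:allmild} completes the proof.
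\end{proof}

\end{document}
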